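# The order of the collapse transition at finite temperatures in a self-gravitating bosonic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the three-dimensional Fourier-truncated Gross-Pitaevskii-Poisson equation (GPPE) indicate that a tenuous Bose gas collapses discontinuously when it is cooled. We solve the equilibrium problem for this model, with explicit error rates, when the collapsed object is small compared with the box and its binding energy is at least of the order of the kinetic energy at the cutoff $k_{\max}$. We prove that the transition is first order if $k_{\max}R_Q$ lies below an exact threshold, approximately $0.896$, where $R_Q$ is the gravitational Bohr radius. Otherwise it is continuous. The threshold does not depend on the repulsive self-interaction. On the first-order side we prove hysteresis, with exponentially long lifetimes, and find a band of GPPE energies that no temperature reproduces. In the Thomas-Fermi regime we obtain the transition temperature, the collapsed mass, and the latent heat explicitly.

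---

A cold cloud of bosons can be held together by its own gravity. The resulting boson stars, and the related cores of ultralight dark-matter halos, are well understood at zero temperature [1–3]. Much less is known about their equilibrium with a hot gas of the same particles: at what temperature such an object forms, how much mass it takes up, and whether it appears gradually or all at once.

The Fourier-truncated Gross-Pitaevskii-Poisson equation (GPPE) is a classical-field model in which these questions are precise. Verma, Pandit, and Brachet [4] simulated it, together with the associated stochastic Ginzburg-Landau-Poisson equation (SGLPE). From energy jumps and hysteresis loops they inferred a first-order transition between a collapsed condensate and an uncondensed gas. Later simulations found the same behavior in an axionic version of the model [5,6]. As far as we know, the evidence for this transition has remained numerical, and its range of validity has not been determined.

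We give an analytical theory of the transition. We first obtain the entropy and free energy of the truncated GPPE, with error bounds that are uniform in the couplings. We then prove that the transition is first order above an exact threshold in the strength of gravity, and continuous below it. We go on to prove hysteresis and the inequivalence of the GPPE and SGLPE ensembles, and we solve the Thomas-Fermi regime explicitly. The proofs are in the Supplemental Material, which follows the references.

We use the conventions of Ref. [4]: the box is $2\pi$-periodic, $\hbar=m=k_B=1$, and the particle number is $N=(2\pi)^3$. The field $\psi=\sum_{|k|\le K}\hat\psi_ke^{ik\cdot r}$ has $M\simeq4\pi K^3/3$ modes, where $K=k_{\max}$. It obeys

$$i\partial_t\psi=\mathcal P\Big[-\tfrac12\nabla^2\psi+\mathcal P\big[(G\nabla^{-2}+g)|\psi|^2\big]\psi\Big].\tag{1}$$

Here $\mathcal P$ projects onto $|k|\le K$, $G=4\pi G_N>0$, and $g\ge0$. Let $\|\cdot\|$ be the root-mean-square norm over the box, so that $\|\psi\|=1$, and let $\rho_q$ be the Fourier coefficients of $|\psi|^2$. Up to the constant $g/2$, the conserved energy per particle is $h=h_0+U$, with

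$$h_0=\frac12\sum_{|k|\le K}k^2|\hat\psi_k|^2,\qquad U=\frac12\sum_{0<|q|\le K}\Big(g-\frac G{q^2}\Big)|\rho_q|^2.\tag{2}$$

We write $-W$ for the sum of the negative terms of $U$. The ground-state energy at mass fraction $x$ is $E(x)=\min\{h(\phi):\|\phi\|^2=x\}$.

Let $\sigma$ be the uniform probability measure on the sphere $\|\psi\|=1$, and let $\Theta=MT/N$ be the scaled temperature. The entropy, Gibbs measure, and free energy are

$$S(e)=\frac1M\ln\sigma(h\le e),\qquad d\mu_\Theta=Z^{-1}e^{-Mh/\Theta}d\sigma,\qquad F=-\frac\Theta M\ln Z.\tag{3}$$

We treat the chemical potential of the SGLPE as the Lagrange multiplier that fixes $N$. The SGLPE is then the diffusion on the sphere with generator $\frac{\Theta}{2M}\Delta-\frac12\nabla h\cdot\nabla$, which is reversible with respect to $\mu_\Theta$.

Table I lists the scales that we use. The letters $c$ and $C$ denote positive constants that may change from line to line.

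| Scale | Meaning |
|---|---|
| $\varepsilon=K^2/2$ | kinetic energy at the cutoff |
| $\kappa=\min\{K,\sqrt{G/g}\}$ | inverse radius of the collapsed object |
| $A=G\kappa$ | its binding energy per particle |
| $\Lambda=\varepsilon+A$ | overall energy scale |
| $J=\lceil\kappa^{1/4}\rceil$ | number of wave-number shells in the proofs |
| $\delta=C\kappa^{-1/4}\ln\kappa$ | relative error |

TABLE I. The meanings of $\kappa$ and $A$ hold up to constant factors when $A\gtrsim K^2$. For $g=0$, $\kappa=K$.

Our reference system is the ideal gas of classical waves [7,8]. Let $\langle\cdot\rangle$ be the average over $p=k/K$ in the unit ball. At mass $n$ and kinetic energy $y$, this gas has entropy and free energy

$$s_0(n,y)=\sup\big\{\langle\ln v\rangle:\ v>0,\ \langle v\rangle\le n,\ \varepsilon\langle p^2v\rangle\le y\big\},\qquad f_0(n,\Theta)=\min_y\,[y-\Theta s_0(n,y)],\tag{4}$$

with $\sup\emptyset=-\infty$. The optimizer for $f_0$ is the Rayleigh-Jeans spectrum $v=\Theta/(\varepsilon p^2+\nu)$, where $\nu=\nu(\Theta/n)=-\partial_nf_0$. The function $\nu(u)$ vanishes for $u\le\Theta_c=\varepsilon/3$. For $u>\Theta_c$ it solves

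$$\frac1u=I(\nu):=\Big\langle\frac1{\varepsilon p^2+\nu}\Big\rangle=\frac3\varepsilon\Big[1-\sqrt{\nu/\varepsilon}\,\arctan\sqrt{\varepsilon/\nu}\Big].\tag{5}$$

The ideal gas thus condenses continuously at $\Theta_c$, that is, at $T_c\simeq\pi^2/K$.

A ground state of mass $x$ that coexists with an ideal gas of mass $1-x$ is described by

$$s(e)=\sup_{0\le x<1}s_0\big(1-x,e-E(x)\big),\qquad \Psi_\Theta(x)=E(x)+\int_0^x\nu\Big(\frac\Theta{1-z}\Big)dz,\tag{6}$$

$$f(\Theta)=\min_x\,[E(x)+f_0(1-x,\Theta)]=f_0(1,\Theta)+\min_x\Psi_\Theta(x).\tag{7}$$

Our first result is that these expressions follow from Eq. (2), with $1/\kappa$ as the only small parameter.

**Theorem 1.** *Let $\kappa$ exceed an absolute constant. For all $e$ and all $\Theta>0$, with an absolute constant in $\delta$:*

*(a) $s(e-\delta\Lambda)-\delta\le S(e)\le s(e+\delta\Lambda)+\delta$.*

*(b) $|F(\Theta)-f(\Theta)|\le\delta(\Lambda+\Theta)$.*

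*(c) Every field has an orthogonal splitting $\psi=\phi+\chi$, where $\||\chi|^2\|\le J$ and $\chi$ has no modes with $k^2\le K^2/J$. With $\mu_\Theta$-probability at least $1-e^{-M/J}$, there is an $x$ within $\delta$ of $\|\phi\|^2$ such that*

$$\Psi_\Theta(x)\le\min\Psi_\Theta+\delta(\Lambda+\Theta),\qquad\min\{h(\phi),0\}\le E(x)+\delta(\Lambda+\Theta).$$

The collapse temperature predicted by Eq. (7) is $\Theta_t=\sup\{\Theta:\min\Psi_\Theta<0\}$. The order of the transition is decided by light objects at $\Theta_c$. Removing a small mass $x$ from the critical gas costs $2K^2x^3/(3\pi^2)$. Binding it gains $2\pi^4e_PG^2x^3$, where $e_P$ is the Pekar constant [9,10]:

$$e_P=\sup_{\int|u|^2=1}\frac{D(|u|^2)^2}{4\int|\nabla u|^2}\simeq0.108513,\qquad D(\varrho)=\iint_{\mathbb R^6}\frac{\varrho(r)\varrho(r')}{|r-r'|}.\tag{8}$$

The repulsion enters only at higher order in $x$. The two cubic terms balance at

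$$G/K=\Gamma_*=(3\pi^6e_P)^{-1/2}\simeq0.0565.\tag{9}$$

With $R_Q=\hbar^2/(G_Nm^3N)$, the condition $G/K>\Gamma_*$ reads $k_{\max}R_Q<\frac\pi2\sqrt{3e_P}\simeq0.896$.

**Theorem 2.** *Fix $b>0$ and $\Gamma>\Gamma_*$. There is $c=c(b,\Gamma)>0$ such that the following holds for every $\eta\in(0,1)$, whenever $A\ge bK^2$, $G\ge\Gamma K$, and $\kappa\ge\kappa_0(b,\Gamma,\eta)$.*

*(a) $\Theta_c+c\Lambda\le\Theta_t\le\Lambda/c$.*

*(b) There is an interval $[e_-,e_+]$ of length at least $c\Lambda$ such that*

$$\mu_\Theta(e_-\le h\le e_+)\le e^{-cM}\quad\text{for every }\Theta>0.$$

*(c) The ratio $\mu_\Theta(h<e_-)/\mu_\Theta(h>e_+)$ equals $1$ at a unique temperature, within $\eta\Lambda$ of $\Theta_t$. Its logarithm increases with $1/\Theta$ at a rate of at least $cM\Lambda$.*

*(d) The following holds with probability at least $1-e^{-M/J}$. If $\Theta\le\Theta_t-\eta\Lambda$, some ball of radius $1/\kappa$ contains at least a fraction $c$ of the mass. If $\Theta\ge\Theta_t+\eta\Lambda$, every such ball contains at most a fraction $\eta$, and so does the set of modes $k^2\le K^2/J$.*

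The energy distribution at the transition thus has two parts separated by an exponentially deep gap, which is the finite-size signature of a first-order transition [11]. The energy crosses the gap in a relative temperature interval of order $1/M$.

Theorem 2 does not require $\kappa\to\infty$. In particular, it gives a true discontinuity as $K\to\infty$ at fixed $g/K^2$ and $G/K^2$, provided that $A\ge bK^2$ and $G/g$ is large enough.

Is the collapse always discontinuous? It is not, and the threshold (9) is sharp.

**Theorem 3.** *Fix $b>0$, and let $\kappa\to\infty$ with $A\ge bK^2$ and $G\le\Gamma_*K$. Put $\Theta=(1-\eta)\Theta_c$, with $\eta$ fixed.*

*(a) If $\eta\le0$, then $\|\phi\|^2\to0$ in probability and $F=f_0(1,\Theta)+o(K^2)$.*

*(b) If $0<\eta<1$, then, with probability tending to one, some ball of radius $1/\kappa$ contains a fraction $c(b,\eta)>0$ of the mass, while $\|\phi\|^2\le C\sqrt\eta$. Moreover, $|F-f_0(1,\Theta)|\le C\eta^2K^2$ for large $\kappa$.*

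Since $f_0(1,\cdot)$ is continuously differentiable, the object now appears at $T_c$, with vanishing mass and no latent heat. Equation (9) therefore locates a tricritical point. It can be crossed, for example, at $g=0$ by varying $G/K$.

Theorem 2 also limits the correspondence between the GPPE and the SGLPE, which Ref. [4] observed at the sizes simulated there. A GPPE solution with energy in $[e_-,e_+]$ stays in that band forever. By Theorem 2(b), SGLPE equilibria avoid the band at every temperature. For large systems, these GPPE states cannot be obtained by tuning $T$.

The hysteresis seen in the simulations has the following rigorous counterpart.

**Theorem 4.** *Under the hypotheses of Theorem 2, for each $\eta>0$ there are $w,c'>0$ such that the following holds for large $\kappa$ and*

$$\Theta_c+\eta\Lambda\le\Theta\le\Theta_t+c'\Lambda.$$

*Start the SGLPE from $\mu_\Theta$ conditioned on the dispersed set $\{W<w\Lambda\}$, or on the collapsed set $\{W>2w\Lambda\}$. The probability of finding it in the other set at time $t$ is at most $\Lambda t\,e^{-c'M}$.*

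The collapsed object can thus be superheated, and the gas can be supercooled almost to $T_c$, for times that are exponentially long in $k_{\max}^3$.

The solution becomes fully explicit when the object is supported by the repulsion and is much larger than the cutoff length.

**Theorem 5.** *Let $\kappa\to\infty$ and $\kappa/K\to0$, with $A/K^2$ and $\Theta/K^2$ fixed. Put $B=\pi G^{3/2}g^{-1/2}$. Then $E(x)=-Bx^2+o(K^2)$, uniformly in $x$. The limiting free energy has exactly one transition, which is first order. For $\Theta<\Theta_t$, the collapsed fraction $x$ is the largest root of*

$$1-x=\Theta\,I(2Bx).\tag{10}$$

*The transition point $(\Theta_t,x_t)$ and the latent heat per particle $\mathcal L$ are given by Eq. (10) and*

$$Bx_t^2=\int_0^{x_t}\nu\Big(\frac{\Theta_t}{1-z}\Big)dz,\qquad\mathcal L=Bx_t(2-x_t)-\nu(\Theta_t)>0.\tag{11}$$

*For $\Theta<\Theta_t$ and each fixed $\gamma>0$, the modes $|k|\le\gamma K$ contain at least a fraction $x-o(1)$ of the mass, with probability tending to one.*

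The last assertion is Bose-Einstein condensation in the generalized sense of Ref. [12]. For weak and strong binding, Eqs. (10) and (11) give

$$\frac{T_t}{T_c}-1\simeq\frac{(2\sqrt3-3)\pi^2}{4}\,\frac B\varepsilon,\qquad x_t\simeq\sqrt3\Big(\frac{T_t}{T_c}-1\Big)\qquad(B\ll\varepsilon),\tag{12}$$

$$\Theta_t\simeq0.407\,B,\qquad x_t\simeq0.715\qquad(B\gg\varepsilon).\tag{13}$$

The picture of a core in equilibrium with a gas has a long history, as does the resulting inequivalence of ensembles [13,14]. For bosons, gravitational phase transitions have been studied in self-consistent field theory [15] and with a postulated equation of state [16].

The closest rigorous work concerns the focusing nonlinear Schrödinger equation with a local nonlinearity. On the lattice, Chatterjee and Kirkpatrick [17] proved a first-order transition in a scaling where the kinetic energy is negligible; our limit (13) reproduces their variational problem. Dey, Kirkpatrick, and Krishnan [18] retained the kinetic energy and proved a formula of the type (7), with a jump in the optimal soliton mass (see also Ref. [19]). In one dimension, soliton condensation has been established in Refs. [20,21]. Ensemble inequivalence and slow relaxation on the lattice are studied in Refs. [22,23]. These results do not cover Eq. (2), in which a long-range attraction competes with a repulsion, the cutoff is spectral, and the core may span arbitrarily many cutoff lengths. For this model we obtain the microcanonical entropy, the structure of typical fields in both phases, and a sharp criterion for the order of the transition.

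We have not evaluated $\kappa_0$, so we make no claim about individual runs of Ref. [4]. Those with $G/g\simeq2$ produce objects comparable in size to the box and lie outside our regime. We also leave open the case $A\ll K^2$ and the phase coherence of a Thomas-Fermi core across its full radius. All our statements concern the classical-field model, in which the cutoff is a parameter. Within that model, Eqs. (9)–(13) have no adjustable constants and can be tested by simulations.

---

# Supplemental Material

Throughout, $\kappa$ is large, and the constant in $\delta$ may grow from line to line. We use $J^4\le16\kappa\le16K$ repeatedly.

## S1. Elementary bounds

The negative terms of $U$ have $|q|\le\kappa$, and $|\rho_q|\le\|\psi\|^2$. Hence there is an absolute constant $C_0$ such that

$$0\le W(\psi)\le C_0A\|\psi\|^4,\qquad-C_0Ax^2\le E(x)\le0.\tag{S1}$$

The upper bound on $E$ comes from a constant field. We have $E(x)=\min_{\|u\|=1}[xh_0(u)+x^2U(u)]$, and a minimizer can be chosen with $-C_0A\le U(u)\le0$. Using it as a trial function at other masses shows that $E$ is nonincreasing and $C\Lambda$-Lipschitz on $[0,1]$.

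**Lemma 1.** *Let $\|\psi\|,\|\phi\|\le1$ and $\||\psi|^2-|\phi|^2\|\le CJ$. Then $|W(\psi)-W(\phi)|\le C\Lambda/J$. If also $\min\{U(\psi),U(\phi)\}\le\Lambda$, then $|U(\psi)-U(\phi)|\le C\Lambda/J$.*

*Proof.* Since $g\le G$, we have $|g-G/q^2|\le G$. Thus $\sqrt W$ and $\sqrt{U+W}$ are seminorms of the density $\rho$, each bounded by $\sqrt G\|\rho\|$. Each changes by at most $CJ\sqrt G\le C\sqrt\Lambda/J$ between $\phi$ and $\psi$. By (S1), $W\le C\Lambda$. Under the extra hypothesis, $U+W\le C\Lambda$ for one of the two fields. Squaring gives both claims. ∎

**Lemma 2.** *If $\|\psi\|=1$ and $W(\psi)\ge wA$, then some ball of radius $1/\kappa$ contains a fraction $c(w)>0$ of the mass.*

*Proof.* The modes $|q|\le\gamma\kappa$ contribute at most $C\gamma A$ to $W$. Choosing $\gamma=w/(2C)$ gives $\sum_{|q|\le\kappa}|\rho_q|^2\ge c(w)\kappa^3$.

Let $m(r)$ be the mass fraction in the ball of radius $1/\kappa$ about $r$. Its spatial mean is $C\kappa^{-3}$. For $|q|\le\kappa$ we have $|\hat m_q|\ge c\kappa^{-3}|\rho_q|$, because $\cos(q\cdot r)\ge\cos1$ for $|r|\le1/\kappa$. Therefore $C\kappa^{-3}\max m\ge\|m\|^2\ge c(w)\kappa^{-3}$. ∎

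We also need the following properties of $\nu$:

$$u-\varepsilon\le\nu(u)\le u,\qquad0\le\nu'\le1,\qquad\nu(u)/u\ \text{is nondecreasing}.\tag{S2}$$

They follow, respectively, from $1/(\varepsilon+\nu)\le I\le1/\nu$, from $-I'\ge I^2$, and from $\nu/u=\langle\nu/(\varepsilon p^2+\nu)\rangle$.

For $u=\Theta_c/(1-z)$ and $a=\sqrt{\nu/\varepsilon}$, Eq. (5) becomes $\pi a/2=z+a\arctan a$. It follows that

$$\frac{4z^2}{\pi^2}+cz^3\le\frac1\varepsilon\,\nu\Big(\frac{\Theta_c}{1-z}\Big)\le\frac{4z^2}{\pi^2}+Cz^3.\tag{S3}$$

The lower bound holds for $0\le z<1$, and the upper bound for $0\le z\le1/2$. Using (S2) if $\varepsilon\le\eta\Lambda/2$, and (S3) otherwise, we obtain

$$\nu(\Theta_c+\eta\Lambda)\ge c(\eta)\Lambda.\tag{S4}$$

## S2. Proof of Theorem 1

On a lattice, one separates a soliton from the background by selecting the sites where the field is large [18,24]. A spectral cutoff does not allow this. We use orthogonal projections instead, chosen by an energy-increment argument of the kind used for regularity lemmas [25].

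Let $\omega(p)$ be the smallest positive multiple of $1/J$ that is at least $p^2$. Put $\omega_k=\omega(k/K)$, and write $\omega$ also for the corresponding Fourier multiplier. Let $P_j$ project onto the shell $\omega_k=j/J$. With the inner product associated with $\|\cdot\|$,

$$0\le\varepsilon(\psi,\omega\psi)-h_0(\psi)\le\varepsilon\|\psi\|^2/J.\tag{S5}$$

The fraction of modes with $\omega_k\le j/J$ is $(j/J)^{3/2}+O(1/K)$. Summation by parts gives, for every monotone function $H$,

$$\Big|\frac1M\sum_kH(\omega_k)-\langle H(\omega)\rangle\Big|\le\frac CK\,|H(1)-H(1/J)|.\tag{S6}$$

For $n,y>0$, Lagrange duality for the strictly feasible concave problem (4) gives

$$s_0(n,y)=\min_{a_1,a_2\ge0}\big[a_1n+a_2y/\varepsilon-1-\langle\ln(a_1+a_2p^2)\rangle\big],\tag{S7}$$

with optimal spectrum $v=1/(a_1+a_2p^2)$.

**Lemma 3 (splitting).** *There is a family of at most $e^{\delta M}$ subspaces $V$, each of dimension at most $CM/J$, containing the first shell, and invariant under every $P_j$, with the following property. For every unit $\psi$, one of them gives a splitting $\psi=\phi+\chi$, with $\phi\in V$ and $\chi\perp V$, such that*

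$$\||\chi|^2\|\le J,\qquad\||\psi|^2-|\phi|^2\|\le3J,\qquad|h_0(\psi)-h_0(\phi)-h_0(\chi)|\le\varepsilon/J,\tag{S8}$$

$$h(\psi)\ge\min\{h(\phi),0\}+h_0(\chi)-C\Lambda/J.\tag{S9}$$

*Proof.* Take a uniform grid of $(4K+1)^3$ points, in a fixed order. Grid averages equal spatial averages for all quartic expressions in the truncated fields. For a grid point $z$, put $d_z(r)=\sum_{|k|\le K}e^{ik\cdot(r-z)}$. Then $(d_z,\psi)=\psi(z)$ and $\|d_z\|^2=M$.

Start with $V$ equal to the first shell, and let $\chi$ be the component of $\psi$ orthogonal to $V$. If $|\chi(z)|>J$ somewhere on the grid, take the first such $z$, add $P_1d_z,\dots,P_Jd_z$ to $V$, and repeat.

The new remainder $\chi'$ vanishes at $z$, so

$$\|\chi\|^2-\|\chi'\|^2=\|\chi-\chi'\|^2\ge|\chi(z)|^2/M>J^2/M.$$

The procedure therefore stops after at most $M/J^2$ steps. The final dimension is at most $M/J+CM/J^{3/2}$. The number of possible sets of selected points is at most $(CJ^2)^{M/J^2}\le e^{\delta M}$.

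At the end, $|\chi|\le J$ on the grid, and hence $\big||\psi|^2-|\phi|^2\big|\le J(2|\phi|+|\chi|)$ there. This proves the first two bounds in (S8). The third follows from (S5) and $(\phi,\omega\chi)=0$.

If $U(\psi)\le\Lambda$, then (S9) follows from (S8) and Lemma 1. Otherwise $h(\psi)>\Lambda\ge h_0(\chi)$, and (S9) is immediate. ∎

Define $x(\psi)=\max\{\lfloor J\|\phi\|^2\rfloor-1,0\}/J$. It takes at most $J$ values, and

$$0\le\|\phi\|^2-x(\psi)\le2/J,\qquad\|\chi\|^2+1/J\le(1+1/J)(1-x(\psi)).\tag{S10}$$

By the Lipschitz bound on $E$,

$$\min\{h(\phi),0\}\ge E(x(\psi))-C\Lambda/J.\tag{S11}$$

**Lemma 4 (upper bound).** *For each possible value $x$ and each $y\ge0$,*

$$\sigma\{x(\psi)=x,\ h_0(\chi)\le y\}\le\exp M\big[s_0(1-x,y+2\varepsilon/J)+\delta\big].$$

*Proof.* By a union bound, it suffices to fix $V$. Put $n'=(1+1/J)(1-x)$ and $y'=y+2\varepsilon/J$. Let $a_1,a_2$ be optimal in (S7) for $(n',y')$, and define

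$$Q(\psi)=(\chi,(a_1+a_2\omega)\chi)+(a_1+a_2)\|\phi\|^2/J.$$

By (S5) and (S10), the event implies $Q\le Q_0:=a_1n'+a_2y'/\varepsilon$. This inequality also holds on the cone joining the event to the origin. The unit ball of $\mathbb C^M$ has volume $\pi^M/M!$, so the probability of the event is at most

$$\frac{M!}{\pi^M}\int_{\mathbb C^M}e^{M(Q_0-Q)}=\frac{M!}{M^M}\,\frac{e^{MQ_0}}{\det Q}.$$

Since $V$ is invariant under $\omega$, and $\omega\le1$, we have $\det Q\ge J^{-\dim V}\prod_k(a_1+a_2\omega_k)$. By (S6) and $\omega(p)\ge p^2$,

$$M^{-1}\ln\det Q\ge\langle\ln(a_1+a_2p^2)\rangle-C(\ln J)/J.$$

Stirling's formula now bounds the probability by $e^{M[s_0(n',y')+\delta]}$. Rescaling $v$ in Eq. (4) gives $s_0(n',y')\le s_0(1-x,y')+1/J$. ∎

**Lemma 5 (lower bound).** *Let $0\le x<1$ and $y>0$, and let $\phi_x$ be a ground state of mass $x$. There is a set of $\sigma$-measure at least $e^{M[s_0(1-x,y)-\delta]}$ on which*

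$$h\le E(x)+y+\delta\Lambda,\qquad|W-W(\phi_x)|\le\delta\Lambda.$$

*Proof.* Take $a_1,a_2$ optimal in (S7) for $(1-x,y)$, and put $v_k=1/(a_1+a_2\omega_k)$. The mass constraint implies $a_1+a_2\ge1$, so $v_k\le J$. By (S6) and $\langle\ln(\omega/p^2)\rangle\le\langle1/(Jp^2)\rangle=3/J$,

$$\frac1M\sum v_k\le1-x+\frac CJ,\qquad\frac\varepsilon M\sum\omega_kv_k\le y+\frac{C\varepsilon}J,\qquad\frac1M\sum\ln v_k\ge s_0(1-x,y)-\frac CJ.$$

Let $\xi$ have independent centered complex Gaussian coefficients, with $\mathbb E|\hat\xi_k|^2=v_k/M$ for $k\ne0$, and $\hat\xi_0=0$. Let $\phi'$ be $\phi_x$ with its zero mode removed. With probability at least $1/2$, all of the following hold:

$$\|\phi'+\xi\|^2\le1+C/J,\qquad h_0(\phi'+\xi)\le h_0(\phi_x)+y+C\varepsilon/J,$$

$$\|\phi_x\xi\|+\||\xi|^2\|\le C,\qquad\sum_{k\ne0}M|\hat\xi_k|^2/v_k\ge M-C\sqrt M.$$

The first, second, and fourth bounds follow from Chebyshev's inequality, since the variances are at most $CJ/M$, $C\varepsilon^2J/M$, and $M$. The third follows from Markov's inequality, since $\xi(r)$ is Gaussian with variance at most $2$.

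The fourth bound limits the Gaussian density from above. The set of such $\xi$ therefore has Lebesgue volume at least $\frac12e^{-C\sqrt M}\prod_{k\ne0}(\pi ev_k/M)$.

Put $\psi=\alpha(\phi'+\xi)+c_0$, where $\alpha=(1+C/J)^{-1/2}$ and $c_0$ is any complex constant that makes $\|\psi\|=1$. Under $\sigma$, the nonzero modes are uniformly distributed in the unit ball of $\mathbb C^{M-1}$, with density $(M-1)!/\pi^{M-1}$. The factor $\alpha$ costs at most $e^{-CM/J}$ in volume. Stirling's formula then gives the stated measure.

Finally, $\psi-\alpha\phi_x$ equals $\alpha\xi$ plus a constant of modulus at most $2$. Thus $\||\psi|^2-|\alpha\phi_x|^2\|\le C$. The energy bounds follow from Lemma 1, because $U(\alpha\phi_x)=\alpha^4U(\phi_x)$ and $-C_0A\le U(\phi_x)\le0$. ∎

*Proof of Theorem 1.* Lemma 5 gives the lower bound in (a). If $h(\psi)\le e$, then (S9) and (S11) give $h_0(\chi)\le e-E(x(\psi))+C\Lambda/J$. Summing Lemma 4 over $x$ gives the upper bound.

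For a measurable set $\mathcal B$, define $F(\mathcal B)=-\frac\Theta M\ln\int_{\mathcal B}e^{-Mh/\Theta}d\sigma$. Divide the range $[0,\varepsilon]$ of $h_0(\chi)$ into $J$ equal intervals. Apply Lemma 4 to each interval and each value of $x(\psi)$, and use $\Theta s_0(n,y)\le y-f_0(n,\Theta)$. The result is

$$F(\mathcal B)\ge\inf_{\psi\in\mathcal B}\big[h(\psi)-h_0(\chi)+f_0(1-x(\psi),\Theta)\big]-\delta(\Lambda+\Theta).\tag{S12}$$

Conversely, Lemma 5 with the optimal $y$ gives a set $\mathcal B_x$ such that

$$F(\mathcal B_x)\le f_0(1,\Theta)+\Psi_\Theta(x)+\delta(\Lambda+\Theta).\tag{S13}$$

Part (b) follows from (S9) and (S11)–(S13).

For (c), take $x=x(\psi)$ and set

$$X=\big[\min\{h(\phi),0\}-E(x)\big]+\big[\Psi_\Theta(x)-\min\Psi_\Theta\big].$$

By (S9), (S12), and (b), $\mu_\Theta(X\ge a)\le\exp\{-M[a-\delta(\Lambda+\Theta)]/\Theta\}$. Choose $a=2\delta(\Lambda+\Theta)$. Each bracket in $X$ is at least $-C\Lambda/J$, so (c) follows on enlarging the constant in $\delta$. ∎

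## S3. Comparison with the whole space

The periodic Green function satisfies $\sum_{q\ne0}e^{iq\cdot r}/q^2=2\pi^2/|r|+O(1)$ on $[-\pi,\pi]^3$. We use it to bound $E$ in both directions.

*Trial fields.* Let $u$ be normalized in $L^2(\mathbb R^3)$, with a smooth, compactly supported Fourier transform. Such functions are dense among the normalized functions in $H^1$, and in $L^2\cap L^4$. Put $T_u=\int|\nabla u|^2$, $D_u=D(|u|^2)$, and $Q_u=\int|u|^4$.

Periodize $\sqrt N\lambda^{3/2}u(\lambda r)$ and normalize it to mass $x$. If $\lambda\le c_uK$, the truncation affects neither this field nor its density. As $\lambda\to\infty$,

$$E(x)\le\tfrac12x\lambda^2(T_u+o(1))-\pi^2Gx^2\lambda(D_u+o(1))+\tfrac N2gx^2\lambda^3(Q_u+o(1)).\tag{S14}$$

Suppose that $G\ge\Gamma K$ and $bK^2\le A\le b_1K^2$, for fixed positive $\Gamma,b,b_1$. Take $\lambda=\alpha xK^2/G$, with $\alpha=\pi^2\Gamma^2D_u/T_u$. Then $\alpha x/b_1\le\lambda/\kappa\le\alpha x/b$, so (S14) applies for each small fixed $x>0$ as $\kappa\to\infty$. Using $g\le G/\kappa^2$, we find

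$$E(x)\le-K^2x^3\Big[2\pi^4\Gamma^2\frac{D_u^2}{4T_u}-Cx^2-o(1)\Big].\tag{S15}$$

*Localization.* Fix $\gamma\in(0,1)$. Choose a smooth $\zeta$, supported in $(-\pi,\pi)^3$, with $0\le\zeta\le1$ and $\int\zeta^4\ge(1-\gamma)N$. Put $\zeta_z=\zeta(\cdot-z)$, and let an overbar denote the average over $z$ in the box. For any periodic $\rho\ge0$ with mean at most $1$,

$$(1-\gamma)\sum_{q\ne0}\frac{|\rho_q|^2}{q^2}\le2\pi^2\,\overline{D(\zeta_z^2\rho/N)}+C_\gamma.\tag{S16}$$

Indeed, averaging multiplies the Coulomb kernel by $N^{-1}\int\zeta^2(z)\zeta^2(z+r)\,dz$. This factor is nonnegative and at least $1-\gamma-C_\gamma|r|$. Restricting $r$ to $[-\pi,\pi]^3$ and comparing with the Green function proves (S16).

By Eq. (8), $D(|u|^2)\le2\sqrt{e_P}\,(\int|\nabla u|^2)^{1/2}(\int|u|^2)^{3/2}$. Apply this to $u=\zeta_z\phi/\sqrt N$, where $\|\phi\|^2=x$. We have $\int|u|^2\le x$. Also $\overline{\int|\nabla u|^2}\le2h_0(\phi)+C_\gamma$, since the cross term averages to zero. Dropping the repulsion and using (S16), we obtain

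$$h(\phi)\ge h_0(\phi)-\frac{2\pi^2G\sqrt{e_P}\,x^{3/2}}{1-\gamma}\sqrt{2h_0(\phi)}-C_\gamma G.$$

Minimizing over $h_0(\phi)$ gives

$$E(x)\ge-\frac{2\pi^4e_PG^2x^3}{(1-\gamma)^2}-C_\gamma G.\tag{S17}$$

## S4. Proof of Theorem 2

Constants now depend on $b$ and $\Gamma$.

*Step 1: the transition lies above $\Theta_c$.* We first find $x_0\le1/2$ with $\Psi_{\Theta_c}(x_0)\le-c\Lambda$.

In (S14), take $x=1/2$ and $\lambda=\gamma\kappa$, with $\gamma$ small and fixed. Together with (S3), this gives $\Psi_{\Theta_c}(1/2)\le CK^2-cA$. That suffices when $A\ge b_1K^2$, for a large constant $b_1$.

If $A\le b_1K^2$, then (S15) and (S3) give

$$\Psi_{\Theta_c}(x)\le K^2x^3\Big[\frac2{3\pi^2}-2\pi^4\Gamma^2\frac{D_u^2}{4T_u}+Cx+o(1)\Big].$$

Since $\Gamma>\Gamma_*$, the bracket is negative when $D_u^2/(4T_u)$ is close to $e_P$ and $x=x_0$ is small.

By (S2), $0\le\partial_\Theta\Psi_\Theta(x_0)\le1$. Hence $\Theta_t\ge\Theta_c+c\Lambda$.

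For the rest of this section, energies and temperatures are in units of $\Lambda$. By (S1) and (S2),

$$\Psi_\Theta(x)\ge\nu(\Theta)x-C_0x^2,\qquad\Psi_\Theta(x)\ge-C_0-1-\Theta\ln(1-x).\tag{S18}$$

The first bound gives $\Theta_t\le C_0+1$, which proves (a). By (S4), $\nu_0:=\nu(\Theta_t)\ge c$. Put $L=\nu_0^2/(4C_0)$.

*Step 2: coexistence.* The function $\Psi_\Theta$ is nondecreasing in $\Theta$, and $\Psi_{\Theta_t}\ge0$ by continuity. For $\Theta$ just below $\Theta_t$, (S18) confines the points where $\Psi_\Theta<0$ to $[\nu(\Theta)/C_0,1-c]$. A limit point $x_t$, as $\Theta\uparrow\Theta_t$, satisfies

$$\Psi_{\Theta_t}(x_t)=0,\qquad\nu_0/C_0\le x_t\le1-c,\qquad E(x_t)\le-\nu_0x_t\le-4L.\tag{S19}$$

Let $v_x$ be the Rayleigh-Jeans spectrum at temperature $\Theta_t$ and mass $1-x$. Put $y(x)=\varepsilon\langle p^2v_x\rangle$ and $e(x)=E(x)+y(x)$. Since $v_0-v_x$ is nonnegative and has mean $x$,

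$$|E(x)|\le e(0)-e(x)\le(C_0+1)x.\tag{S20}$$

Set $e_1=e(0)$ and $e_0=e(x_t)\le e_1-4L$. The line $\ell(e)=[e-f(\Theta_t)]/\Theta_t$ lies above $s(e)$ and touches it at $e_0$ and $e_1$.

*Step 3: the entropy is not concave.* We claim that, for some $c_1>0$,

$$s(e)\le\ell(e)-c_1\qquad\text{when }L/3\le e_1-e\le2L/3.\tag{S21}$$

Let $v$ be admissible for $s_0(1-x,y)$. Put $a=y-\varepsilon\langle p^2v\rangle\ge0$ and $m=\langle|v/v_x-1|\rangle$. From $\langle v\rangle\le\langle v_x\rangle$ and Jensen's inequality,

$$y-\Theta_t\langle\ln v\rangle-f_0(1-x,\Theta_t)\ge a+\Theta_t\Big\langle\frac v{v_x}-1-\ln\frac v{v_x}\Big\rangle\ge a+\Theta_t[m-\ln(1+m)].$$

Also $|y-y(x)|\le a+\Theta_tm$, because $\varepsilon p^2v_x\le\Theta_t$. Taking $y=e-E(x)$, we obtain

$$\Theta_t\big[\ell(e)-s_0(1-x,e-E(x))\big]\ge\Psi_{\Theta_t}(x)+c\min\{1,|e-e(x)|^2\}.$$

Both terms on the right are nonnegative. If $|e-e(x)|\ge L/6$, the second is at least $c$.

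Otherwise $L/6\le e_1-e(x)\le L$. Then (S20) gives $x\ge c$ and

$$|E(x)|\le\min\{L,C_0x^2\}\le\sqrt{LC_0}\,x=\nu_0x/2.$$

Thus $\Psi_{\Theta_t}(x)\ge\nu_0x/2\ge c$. This proves (S21).

*Step 4: the energy gap.* Put $e_-=e_1-L/2$ and $e_+=e_-+\min\{L/12,c_1\Theta_t/2\}$. Let $Z_-$, $Z_0$, and $Z_+$ be the contributions to $Z$ from energies below, inside, and above $[e_-,e_+]$. Put $Z_*=e^{-Mf(\Theta_t)/\Theta_t}$.

At $\Theta_t$, Theorem 1(a) and (S21) give

$$Z_0\le e^{M[S(e_+)-e_-/\Theta_t]}\le Z_*e^{-M(c_1/2-C\delta)}.$$

They also give $S(e_i+\delta)\ge\ell(e_i)-\delta$ for $i=0,1$, and hence $\sigma(h\le e_+)\le\frac12\sigma(h\le e_1+\delta)$. Restricting the integrals to $h\le e_0+\delta$ and to $e_+<h\le e_1+\delta$ shows that $Z_\pm\ge Z_*e^{-C\delta M}$. Theorem 1(b) gives $Z_\pm\le Z_*e^{C\delta M}$.

Thus $Z_0/Z_\pm\le e^{-cM}$ at $\Theta_t$. The ratio $Z_0/Z_-$ decreases on cooling, and $Z_0/Z_+$ decreases on heating. This proves (b) at every temperature.

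The derivative of $\ln(Z_-/Z_+)$ with respect to $1/\Theta$ is $M$ times the difference of the two conditional mean energies. It is therefore at least $M(e_+-e_-)$. Since $|\ln(Z_-/Z_+)|\le C\delta M$ at $\Theta_t$, its unique zero lies within $C\delta$ of $\Theta_t$. This proves (c).

*Step 5: the phases.* By the last property in (S2),

$$\Big|\nu\Big(\frac\Theta{1-z}\Big)-\nu\Big(\frac{\Theta_t}{1-z}\Big)\Big|\ge\nu_0\,|\Theta/\Theta_t-1|.$$

Let $x$ be as in Theorem 1(c).

If $\Theta\ge\Theta_t+\eta$, then $\Psi_\Theta(x)\ge c(\Theta-\Theta_t)x$, so $\|\phi\|^2\le C\delta/\eta$. The mass in the first shell is at most $\|\phi\|^2$. By the Cauchy-Schwarz inequality and (S8), the mass in any ball of radius $1/\kappa$ is at most $2\|\phi\|^2+CJ\kappa^{-3/2}$. Both are below $\eta$ for large $\kappa$.

If $\Theta\le\Theta_t-\eta$, then $\Psi_\Theta(x')-\Psi_\Theta(x_t)\ge c\eta(x_t-x')$ for all $x'\le x_t$. Hence $x\ge x_t-C\delta/\eta$. By (S19) and Theorem 1(c), $h(\phi)\le-3L$ for large $\kappa$. Lemma 1 gives $W(\psi)\ge2L$, and Lemma 2 completes the proof of (d). ∎

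## S5. Proof of Theorem 3

Here $\Lambda\le CK^2$ and $G=o(K^2)$. Since $\gamma$ is arbitrary in (S17), and $G\le\Gamma_*K$,

$$E(x)\ge-\frac{4\varepsilon}{3\pi^2}x^3-o(\varepsilon)\quad\text{uniformly in }x.$$

For $0\le\eta\le z$ we have $\Theta/(1-z)\ge\Theta_c/[1-(z-\eta)]$. The lower bound in (S3) therefore gives

$$\Psi_\Theta(x)\ge\varepsilon\big[c(x-\eta)_+^4-C\eta x^2-o(1)\big].$$

For $\eta<0$, the bound with $\eta=0$ holds by monotonicity. Since $\min\Psi_\Theta\le0$, Theorem 1 gives (a). For $\eta>0$, it gives $x\le C\sqrt\eta$ and $|F-f_0(1,\Theta)|\le C\eta^2K^2$.

It remains to show that an object forms when $\eta>0$. The hypotheses imply $G\ge bK$ and $A\le\Gamma_*K^2$, so (S15) applies with $\Gamma=b$. For a small fixed $x_0\le\eta$, it gives $\Psi_\Theta(x_0)=E(x_0)\le-c(b,\eta)K^2$. Since $E\le\Psi_\Theta$, Theorem 1(c) gives $h(\phi)\le-c(b,\eta)K^2$. Lemmas 1 and 2 finish the proof. ∎

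## S6. Proof of Theorem 4

We again use units with $\Lambda=1$. On the set $\mathcal B=\{w\le W\le2w\}$, Lemma 1 and (S1) give $\|\phi\|^2\ge\sqrt{w/(2C_0)}$ for large $\kappa$. Also $h-h_0(\chi)\ge-2w-\delta$, by (S8). Hence (S12) gives

$$F(\mathcal B)\ge f_0(1,\Theta)+\nu(\Theta)\sqrt{w/(2C_0)}-2w-C\delta.$$

By (S4), we can choose $w<L$ so small that the right side is at least $f_0(1,\Theta)+w$.

By Lemma 5 and (S19), the sets in (S13) satisfy $\mathcal B_0\subset\{W<w\}$ and $\mathcal B_{x_t}\subset\{W>2w\}$. By (S2) and (S19), $\Psi_\Theta(x_t)\le C(\Theta-\Theta_t)_+$. If $c'$ is small, both sets therefore have free energy at most $f_0(1,\Theta)+w/2$. Thus

$$\mu_\Theta(\mathcal B)\le e^{-cwM}\min\{\mu_\Theta(W<w),\ \mu_\Theta(W>2w)\}.\tag{S22}$$

We now apply the standard bottleneck estimate for reversible diffusions. Let $Y$ be the continuous function of $W$ that equals $0$ below $w$, equals $1$ above $2w$, and is linear in between. From Eq. (2), $|\nabla W|\le C$ on the sphere, because $|\rho_q|\le1$ and $|\nabla\rho_q|\le C$. For the stationary process, the spectral theorem gives

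$$\mathbb E\,[Y(\psi_t)-Y(\psi_0)]^2\le\frac{t\Theta}M\int|\nabla Y|^2d\mu_\Theta\le\frac{Ct}{w^2}\,\mu_\Theta(\mathcal B).$$

The left side bounds the probability of starting in one set and being in the other at time $t$. Divide by the probability of the initial set, use (S22), and decrease $c'$ if necessary. ∎

## S7. Proof of Theorem 5

Here $\kappa=\sqrt{G/g}$ and $B=\pi A$. We use the classical result that, for $\varrho\ge0$ on $\mathbb R^3$ with prescribed mass $x$, the functional

$$\mathcal E(\varrho)=\tfrac N2g\int\varrho^2-\pi^2GD(\varrho)$$

has a radially decreasing, compactly supported minimizer [26].

Its Euler-Lagrange equation gives $-\nabla^2\varrho=\kappa^2\varrho$ inside the support. The minimizer is thus the polytrope $\varrho\propto\sin(\kappa r)/r$ on $r\le\pi/\kappa$ [3]. The Lagrange multiplier equals the surface potential, $-2\pi G\kappa x$. Since $\mathcal E$ is quadratic, its minimum is $x/2$ times this value, namely $-Bx^2$.

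*Ground-state energy.* For the upper bound, use (S14) with $\lambda=\kappa$. Choose $u$ close, in $L^2\cap L^4$, to the square root of the unit-mass polytrope of radius $\pi$. The kinetic term is $O(\kappa^2)=o(K^2)$, so $E(x)\le-Bx^2+o(K^2)$.

For the lower bound, let $m$ be the autocorrelation of a smooth, even, nonnegative function supported in $|p|<1/2$, normalized by $m(0)=1$. Then $0\le m\le1$ and $1-m(p)^2\le Cp^2$. For a field $\phi$ of mass $x$, put $\tilde\rho_q=m(q/K)\rho_q$. By Poisson summation, $\tilde\rho\ge0$. With $g'=g-CG/K^2=g(1-o(1))$,

$$2U(\phi)\ge\sum_{q\ne0}\big(g'-G/q^2\big)|\tilde\rho_q|^2.$$

The densities $\varrho_z=\zeta_z^2\tilde\rho/N$ have mass at most $x$ and satisfy $N\int\varrho_z^2\le1+\sum_{q\ne0}|\tilde\rho_q|^2$. Apply (S16), and then the whole-space minimum with couplings $g'$ and $G/(1-\gamma)$. This gives

$$U(\phi)\ge-(1-\gamma)^{-3/2}(1+o(1))Bx^2-C_\gamma G.$$

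Since $G=A/\kappa=o(K^2)$ and $\gamma$ is arbitrary,

$$U(\phi)\ge-B\|\phi\|^4-o(K^2).\tag{S23}$$

This proves the formula for $E$.

*The transition.* The limiting function $\Psi_\Theta$ has derivative $\nu(\Theta/(1-x))-2Bx$. Since $I$ is strictly convex and decreasing, this derivative is convex in $x$, and strictly convex where $\nu>0$. It diverges as $x\to1$.

For $\Theta\le\Theta_c$, the derivative vanishes at $x=0$ and is initially negative, by (S3). It then has exactly one positive zero. For $\Theta>\Theta_c$, it starts positive and has at most two zeros. A positive minimizer is therefore always the largest root of Eq. (10). That root is simple, so it varies analytically with $\Theta$.

We have $\min\Psi_{\Theta_c}<0$, and $\Psi_\Theta(x)$ increases strictly with $\Theta\ge\Theta_c$ for each $x>0$. The minimizer thus jumps to $0$ exactly once, at some $\Theta_t>\Theta_c$, where $\Psi_{\Theta_t}(x_t)=0$. This is the first equation in (11).

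The gas has kinetic energy $y(x)=\Theta-(1-x)\nu$, and $\nu=2Bx_t$ on the collapsed branch. The difference $e(0)-e(x_t)$ is therefore the stated $\mathcal L$. It is positive by (S20).

*Condensation.* For $\Theta<\Theta_t$, Theorem 1(c) and (S23) give $\|\phi\|^2\to x$ and $h_0(\phi)=o(K^2)$ in probability. All but $o(1)$ of the mass of $\phi$ then lies in shells contained in $|k|\le\gamma K$. Since $P_j\phi\perp P_j\chi$ for every $j$, the field $\psi$ has at least as much mass in those shells. ∎

*The limits (12) and (13).* Put $\tau=\Theta/\Theta_c-1\ge0$. When $B\ll\varepsilon$, (S3) shows that $\Psi_\Theta(x)\le0$ with $x>0$ requires $x,\tau=O(B/\varepsilon)$. To leading order,

$$\Psi_\Theta(x)=\frac{4\varepsilon x}{3\pi^2}\Big[x^2+\Big(3\tau-\frac{3\pi^2B}{4\varepsilon}\Big)x+3\tau^2\Big].$$

The bracket has a positive double root when $x=\sqrt3\,\tau$ and $(3+2\sqrt3)\tau=3\pi^2B/(4\varepsilon)$. This is Eq. (12).

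When $B\gg\varepsilon$, (S2) gives $\Psi_\Theta(x)=-Bx^2-\Theta\ln(1-x)+O(\varepsilon x)$. In the limit, $\Theta_t=2Bx_t(1-x_t)$, where $x_t\in(0,1)$ solves $x_t=-2(1-x_t)\ln(1-x_t)$. This is Eq. (13).
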